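\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\title{Global Strong Solutions to the 2D Compressible MHD System in Bounded Domains at and below Linear Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic compressible magnetohydrodynamic equations in a bounded plane domain, with a slip boundary condition, constant shear viscosity and bulk viscosity $\lambda(\rho)$. For arbitrarily large data with vacuum, we obtain a unique global strong solution under an Osgood-type condition on $\lambda$. The condition holds for $\lambda=\rho^\beta$ with every $\beta\ge1$, where $\beta>4/3$ was needed before, and for some sublinear laws, such as $\lambda\sim\rho/\ln\ln\rho$. In a simply connected domain the density is bounded uniformly in time, and data of any prescribed size give global solutions also for $\beta$ slightly below $1$. Our density estimate allows a class of external forces, and an explicit example shows that in this class it fails for every $\beta<1$.
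\end{abstract}

\section{Introduction}

Let $\Om\subset\mathbb R^2$ be a bounded domain with $C^{2,1}$ boundary and outer unit normal $n$. A viscous, resistive, barotropic fluid in $\Om$ obeys the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\mu\Delta u+\na((\mu+\lambda)\dv u)+\dv M+\rho f,\\
H_t+u\cdot\na H-H\cdot\na u+H\dv u=\nu\Delta H.
\end{cases}
\end{equation}
Here $\rho$, $u$ and $H$ are the density, the velocity and the magnetic field, $\mu,\nu>0$ are constants, and
\[
P=\rho^\gamma\quad(\gamma>1),\qquad M=H\otimes H-\tfrac12|H|^2I .
\]
For a solenoidal field, $\dv M$ is the Lorentz force $H\cdot\na H-\frac12\na|H|^2$. The external force $f$ is zero except in Theorem \ref{th3}, its proof, and Section \ref{s3}. We put $\kappa=2\mu+\lambda$ and assume that, for some $L\ge1$, the bulk viscosity $\lambda=\lambda(\rho)$ satisfies
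\begin{equation}\label{lam}
0\le\lambda\in C[0,\infty)\cap C^2(0,\infty),\qquad \lambda\le L\ \text{ on }[0,1],\qquad |s\lambda'(s)|\le L\kappa(s).
\end{equation}
The model case is $\lambda=\rho^\beta$. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0),\qquad u\cdot n=0,\ \ \curl u=0\ \text{ on }\pa\Om,
\end{equation}
and either the Dirichlet or the perfectly conducting condition on $\pa\Om$:
\begin{equation}\label{bc}
\text{(D)}\quad H=0,\qquad\qquad\text{(P)}\quad H\cdot n=0,\ \ \curl H=0 .
\end{equation}

The large data theory began with the Navier--Stokes case $H=0$, for which Vaigant--Kazhikhov \cite{VK} proved global existence when $\beta>3$. Jiu--Wang--Xin \cite{JWX} admitted vacuum. The exponent was lowered to $\beta>4/3$ by Huang--Li \cite{HL1,HL2} on $\mathbb T^2$ and $\mathbb R^2$, and by Fan--Li--Li \cite{FLL} in simply connected domains. Very recently, Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} reached $\beta>1$ in bounded domains, on $\mathbb T^2$ and on $\mathbb R^2$. Their growth condition includes $\lambda=\rho\ln^a(e+\rho)$ for $a>1/2$, but not the linear law. The case $\lambda=\rho$ was then settled in the absence of a boundary, by Fan--Huang--Lei \cite{FHL} on $\mathbb T^2$ and by Li--Liang--Ye \cite{LLY} on $\mathbb R^2$.

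For the MHD system, Mei \cite{Mei} treated $\mathbb T^2$ and $\mathbb R^2$. The starting point of this paper is the work of Chen--Huang--Shi \cite{CHS}, which concerns simply connected domains, condition (D) and $\beta>4/3$. On $\mathbb T^2$, Li--Lu--Shang \cite{LLS} constructed weak solutions for all $\beta>1$, and strong ones for a family of data with large background density. To our knowledge, $\beta>4/3$ has remained the best range for strong MHD solutions with general large data in a bounded domain. Our aim is to reach linear growth of $\lambda$, to go somewhat below it, and to show what obstructs going further.

We write $\int$ for the integral over $\Om$, $\bar\phi$ for the mean of $\phi$, and $\|\cdot\|_p$ for the norm of $L^p(\Om)$. Further,
\[
\dot\phi=D_t\phi=\phi_t+u\cdot\na\phi,\quad \na^\perp=(-\pa_2,\pa_1),\quad \curl v=\na^\perp\cdot v,\quad \omega=\curl u,\quad S:\na v=S_{ij}\pa_jv_i .
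\]
The amount by which $\kappa$ falls short of linear growth is measured by
\begin{equation}\label{h}
h(s)=\max\Big\{1,\ \sup_{0\le r\le s}\frac r{\kappa(r)}\Big\},\qquad
\Phi(R)=\int_2^R\frac{ds}{s\,h(s)\ln s}.
\end{equation}

\begin{definition}
Fix $q\in(2,\infty)$. A solution of \eqref{mhd}, \eqref{ic}, \eqref{bc} on $[0,T]$ with $\rho\ge0$ is \emph{strong} if
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
(u,H)\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,(u,H)\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad \sqrt t\,(u_t,H_t)\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad H\in C([0,T];H^1),\quad (\sqrt\rho u_t,H_t)\in L^2(0,T;L^2),
\end{cases}
\end{equation}
and, in case (P), $\dv H=0$. It is \emph{regular} if moreover $\inf\rho>0$ and
\[
(u,H)\in C([0,T];H^2)\cap L^2(0,T;W^{2,q}),\qquad (u_t,H_t)\in C([0,T];L^2)\cap L^2(0,T;H^1).
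\]
On a half-open interval $[0,T^*)$ these properties are required for each $T<T^*$.
\end{definition}

We call the data \emph{admissible} if $0\le\rho_0\in W^{1,q}$, $(u_0,H_0)\in H^1$ and $u_0\cdot n=0$ on $\pa\Om$, with $H_0\in H^1_0$ in case (D), and with $\dv H_0=0$ and $H_0\cdot n|_{\pa\Om}=0$ in case (P). If $\Om$ is not simply connected, we also require $\rho_0\not\equiv0$. Our main result is the following.

\begin{theorem}\label{th1}
Let $\gamma>1$, and let $\lambda\in C^1[0,\infty)$ satisfy \eqref{lam} and
\begin{equation}\label{osg}
\int_2^\infty\frac{ds}{s\,h(s)\ln s}=\infty .
\end{equation}
This holds in particular for $\lambda=\rho^\beta$ with any $\beta\ge1$, and for $\lambda=\rho/\ln\ln(e^e+\rho)$. Then, for all admissible data, the problem \eqref{mhd}, \eqref{ic}, \eqref{bc} has a unique strong solution on $[0,\infty)$. If $\Om$ is simply connected, then
\begin{equation}\label{unif}
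\sup_{t\ge0}\|\rho(t)\|_\infty\le C,
\end{equation}
with $C$ depending only on $\Om,\mu,\nu,\gamma,\lambda$, $\|\rho_0\|_\infty$ and $\|(u_0,H_0)\|_{H^1}$.
\end{theorem}

The second result passes below the exponent $1$ for data of any prescribed size.

\begin{theorem}\label{th2}
Let $\Om$ be simply connected, $\gamma>1$ and $N_0>0$. There is $\beta_0\in(0,1)$, depending only on $\Om,\mu,\nu,\gamma,N_0$, with the following property. Let $\lambda=\rho^\beta$ with $\beta_0\le\beta<1$, and let the data be admissible with
\[
\rho_0^\beta\in W^{1,q},\qquad \|\rho_0\|_\infty+\|(u_0,H_0)\|_{H^1}\le N_0 .
\]
Then there is a unique strong solution on $[0,\infty)$ with $\rho^\beta\in C([0,\infty);W^{1,q})$, and it satisfies \eqref{unif}.
\end{theorem}

The estimate behind these theorems tolerates an external force. Set
\begin{gather*}
E=\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}+\frac12|H|^2\Big),\qquad
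D=\int\kappa(\dv u)^2+\|u\|_{H^1}^2+\|H\|_{H^1}^2,\\
g=D+\|f\|_q+\frac{\|f\|_2^2}{1+D},\qquad \cQ(T)=\sup_{0\le t<T}E(t)+\int_0^Tg\,dt .
\end{gather*}
For finite $T$, the quantity $\cQ(T)$ is finite, for instance, when the energy and the dissipation are bounded and $f\in L^2(0,T;L^q)$. In this setting $\beta=1$ is the exact threshold.

\begin{theorem}\label{th3}
Let $\gamma>1$ and $\lambda=\rho^\beta$.

{\rm(i)} If $\beta\ge1$ and $q>2$, every regular solution on $[0,T^*)$ with $\cQ(T^*)<\infty$ has bounded density.

{\rm(ii)} If $0\le\beta<1$, there are $q>2$, a force $f$ and a smooth regular solution on $[0,1)$, with $H=0$, such that $\cQ(1)<\infty$ and $\|\rho(t)\|_\infty\to\infty$ as $t\to1$. If $\gamma<2-\beta$, one can also take $f\in L^q(\Om\times(0,1))$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} replaces the range $\beta>4/3$ of \cite[Theorem 1.1]{CHS} by $\beta\ge1$, allows domains with holes, and adds \eqref{unif}. It is new even for $H=0$: the linear law in bounded domains is left open in \cite{FJLL1}, and sublinear laws are not covered by \cite{FHL,FJLL1,FJLL2,LLY}. Theorem \ref{th2} is analogous to a result of Colombo--Haffter \cite{CH} on the hyperdissipative Navier--Stokes equations.
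\end{remark}

\begin{remark}
In \cite{CHS} the constraint $\dv H=0$ is imposed together with (D). Any strong solution of that problem solves \eqref{mhd}, so it is the one given by Theorem \ref{th1}. In general, however, (D) does not propagate the constraint. This is why we write the Lorentz force as $\dv M$ and include (P).

To see this, take on the unit disc $\rho_0=1$, $u_0=0$ and $H_0=\varepsilon\na^\perp\phi_0$, where $0\ne\phi_0\in C_c^\infty$ is odd in $x_1$. By \eqref{energy} below and Jensen's inequality, $(u,H)/\varepsilon$ is bounded in $L^2(0,T;H^1)$. Hence $H/\varepsilon$ tends weakly to the Dirichlet heat flow of $\na^\perp\phi_0$ as $\varepsilon\to0$. If $H$ were solenoidal for all small $\varepsilon$, this limit would be $\na^\perp\phi$ with $\phi$ odd in $x_1$, $\phi_t=\nu\Delta\phi$ and $\phi=\pa_n\phi=0$ on the circle. Unique continuation would give $\phi=0$, a contradiction.
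\end{remark}

\begin{remark}
We do not decide whether the \emph{unforced} problem is globally solvable for a fixed $\beta<1$ and all data. Theorem \ref{th3} shows only that a proof cannot be stable under the forces allowed there. Nor do we know whether the factor $\ln s$ in \eqref{osg} is needed. Blow-up under a force goes back to Vaigant \cite{V}, who considered constant viscosities.
\end{remark}

We now describe the proof and its sources. Suppose that $\rho\le R$, and let $F=\kappa\dv u-P$ be the effective viscous flux. Moments of the density are estimated by the method of \cite{VK}, with the pressure used as a damping term as in \cite{Pe,HL1}. The logarithm of the first order energy $Y$ grows at a rate of order at most $R\ln R$ times the dissipation. For $H=0$, this inequality and the commutator identity of Lemma \ref{l-com} are in \cite{FJLL1}. One then shows that doubling the maximal density from $R/2$ to $R$ costs, on average, a dissipation of order $1/(h(R)\ln R)$, and adds up these costs. For $\lambda=\rho$ on $\mathbb R^2$, this count and the use of moment bounds of size $R^{o(1)}$ are due to \cite{LLY}; a continuous form of the count appears in \cite{FHL}.

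The step that differs from those works is the control of $F$ along a particle path (Lemma \ref{l-path}). They bound $\|F\|_\infty$ through an estimate of $\na\dot u$, obtained by differentiating the momentum equation in time. We instead average $F$ over a moving disc of radius $R^{-m}Y^{-1/2}$. The average is controlled by the first order energy, and the rest of $F$ is the time derivative of a bounded function, up to commutators that are harmless at this scale. So the density bound needs no derivative of $\dot u$, $H_t$ or $f$. This makes the magnetic field and the boundary easy to include, and it gives an estimate in a class where sharpness can be proved.

Section \ref{s2} collects the tools. Section \ref{s3} contains the density bound, Section \ref{s4} the estimates of derivatives, and Section \ref{s5} the proofs of the theorems.

\section{Preliminaries}\label{s2}

A vector field $v$ is called \emph{tangential} if $v\cdot n=0$ on $\pa\Om$. We shall use $\Delta v=\na\dv v+\na^\perp\curl v$ and
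\begin{equation}\label{vec}
\pa_j(v_jz)=z\cdot\na v+v\dv z+\na^\perp(v_1z_2-v_2z_1).
\end{equation}
If $v$ and $z$ are tangential, then $v_1z_2-v_2z_1$ vanishes on $\pa\Om$. If $\phi$ vanishes on $\pa\Om$, then $\na^\perp\phi$ is orthogonal to all gradients. We abbreviate $a(v)=\|\dv v\|_2^2+\|\curl v\|_2^2$.

We first recall local existence away from vacuum, where the equations for $(u,H)$ are uniformly parabolic. It is obtained by the classical linearization and contraction argument of \cite{So,CCK,FY}; compare \cite[Lemma 2.1]{CHS}.

\begin{lemma}\label{l-loc}
Assume \eqref{lam} and $f=0$. Let the data be admissible, with $\inf\rho_0>0$ and with $(u_0,H_0)\in H^2$ satisfying the boundary conditions. Then there is a unique regular solution on an interval $[0,T_0]$, whose length is bounded below in terms of $\inf\rho_0$, $\|\rho_0\|_{W^{1,q}}$ and $\|(u_0,H_0)\|_{H^2}$.
\end{lemma}

In case (P) the constraint is indeed preserved. Multiplying the induction equation by $\na b$, where $b=\dv H$, and using \eqref{vec}, we get $\frac12\frac d{dt}\|b\|_2^2+\nu\|\na b\|_2^2=\int b\,u\cdot\na b$. So $b=0$ by Gronwall's inequality.

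Next we list the inequalities of Gagliardo--Nirenberg, Agmon and Morrey.

\begin{lemma}
For $2\le p<\infty$, $2<r<\infty$ and $x,y\in\overline\Om$,
\begin{gather}
\|\phi\|_p\le C\sqrt p\,\|\phi\|_2^{2/p}\|\phi\|_{H^1}^{1-2/p},\qquad
\|\phi\|_\infty^2\le C\|\phi\|_2\|\phi\|_{H^2},\label{gn}\\
|\phi(x)-\phi(y)|\le C_r|x-y|^{1-2/r}\|\na\phi\|_r,\label{mor}
\end{gather}
where the constant in \eqref{gn} depends only on $\Om$.
\end{lemma}

The following elliptic estimates are standard; see \cite{ADN,NS}, and \cite[Section 2.1]{FJLL1} for \eqref{wdc}.

\begin{lemma}
Let $1<r<\infty$ and $k\in\{0,1\}$. If $v$ is tangential and $H$ satisfies {\rm(D)} or {\rm(P)}, then
\begin{gather}
\|v\|_{W^{k+1,r}}\le C(\|\dv v\|_{W^{k,r}}+\|\curl v\|_{W^{k,r}}+\|v\|_2),\qquad
\|H\|_{W^{2,r}}\le C(\|\Delta H\|_r+\|H\|_2),\label{dc}\\
\|v\|_{H^1}^2\le C\big(a(v)+\|\sqrt\rho\,v\|_2^2\big).\label{wdc}
\end{gather}
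The constant in \eqref{wdc} depends on $\Om$, $\gamma$, an upper bound for $\|\rho\|_\gamma$ and a positive lower bound for $\int\rho$. If $\Om$ is simply connected, then $\|v\|_{H^1}^2\le C(\Om)a(v)$.
\end{lemma}

For a vector field $v$, let $\cN v$ be the function with zero mean such that $\int(\na\cN v-v)\cdot\na\phi=0$ for all smooth $\phi$. The Helmholtz decomposition in $L^r$ (see \cite{NS}) gives
\begin{equation}\label{helm}
\|\cN v\|_{W^{1,r}}\le C_r\|v\|_r,\qquad 1<r<\infty .
\end{equation}
We need a variant of the Beale--Kato--Majda inequality \cite{BKM}.

\begin{lemma}\label{l-bkm}
If $v\in W^{2,q}$ is tangential, $A>0$ and $\|\dv v\|_\infty\le A$, then
\[
\|\na v\|_\infty\le CA\ln\big(e+A^{-1}\|\na\dv v\|_q\big)+C\|\curl v\|_{W^{1,q}}+C\|v\|_2 .
\]
\end{lemma}
\begin{proof}
The field $v-\na\cN v$ is tangential and solenoidal, so by \eqref{dc} its gradient is bounded by the last two terms. The Neumann function of $\Om$, normalized to have zero mean, has second derivatives of size $O(|x-y|^{-2})$. Hence
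\[
|\na^2\cN v(x)|\le C\int|x-y|^{-2}|\dv v(y)-\dv v(x)|\,dy .
\]
By \eqref{mor}, the difference in the integrand is at most $\min\{2A,\,C\|\na\dv v\|_q|x-y|^{1-2/q}\}$. Integration gives the claim.
\end{proof}

The last lemma replaces the conformal mapping technique of \cite{FLL,CHS}. An equivalent identity is proved in \cite{FJLL1}.

\begin{lemma}\label{l-com}
For a regular solution, put $\psi=\cN(\rho u)$ and $z=\rho u-\na\psi$. Then
\[
\cN(\rho\dot u)=\dot\psi-\overline{u\cdot\na\psi}-\cN\big(\pa_j\psi\na u_j-\dv u\,\na\psi-z\cdot\na u\big).
\]
\end{lemma}
\begin{proof}
We have $\rho\dot u=(\rho u)_t+\pa_j(u_j\na\psi)+\pa_j(u_jz)$, and
\[
\pa_j(u_j\na\psi)=\na(u\cdot\na\psi)-\pa_j\psi\na u_j+\dv u\,\na\psi .
\]
Since $z$ is solenoidal and tangential, \eqref{vec} gives $\cN(\pa_j(u_jz))=\cN(z\cdot\na u)$. It remains to apply $\cN$, noting that $\cN\na\phi=\phi-\bar\phi$.
\end{proof}

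\section{A priori estimates (I): upper bound of the density}\label{s3}

Throughout this section, $(\rho,u,H)$ is a regular solution on $[0,T]$ with force $f$, and $\lambda$ satisfies only \eqref{lam}. With $F=\kappa\dv u-P$, the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\na F+\mu\na^\perp\omega+\dv M+\rho f .
\end{equation}

\begin{lemma}\label{l-en}
If $f=0$, then
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(\int\kappa(\dv u)^2+\mu\|\omega\|_2^2+\nu a(H)\Big)ds=E(0).
\end{equation}
Consequently $\cQ(T)\le C(1+T)$, with $C$ depending only on $\Om,\mu,\nu,\gamma$, a bound for $E(0)$ and a lower bound for $\int\rho_0$. If $\Om$ is simply connected, then $\cQ(T)\le C(\Om,\mu,\nu)E(0)$.
\end{lemma}
\begin{proof}
Multiply \eqref{mom} by $u$ and the induction equation by $H$, and use $\frac d{dt}\int P=-(\gamma-1)\int P\dv u$. The coupling terms are $-\int M:\na u$ and $\int M:\na u$, and they cancel. The bounds for $\cQ$ follow from \eqref{dc} and \eqref{wdc}.
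\end{proof}

Now fix a number $E_*$ such that
\begin{equation}\label{Estar}
\|\rho_0\|_\infty+\|(u_0,H_0)\|_{H^1}+\cQ(T)\le E_*,
\end{equation}
and such that $\int\rho_0\ge1/E_*$ if $\Om$ is not simply connected. In this section, positive constants $C,c,C_i$ depend only on $\Om,\mu,\nu,\gamma,L,E_*$, and on $q$ if $f\neq0$. In particular, they do not otherwise depend on $T$ or $\lambda$.

Let $\theta(s)=\int_1^s\kappa(r)r^{-1}dr$. By \eqref{lam}, $\kappa(r)\ge2^{-L}\kappa(s)$ for $s/2\le r\le s$, and
\begin{equation}\label{theta}
\theta(s)-\theta(s/2)\ge c\kappa(s),\qquad \kappa(s)\le C(1+\theta(s)_+),\qquad \kappa(s)\le C(1+s)^L .
\end{equation}
The continuity equation, \eqref{mom} and Lemma \ref{l-com} give
\begin{equation}\label{trans}
D_t\theta(\rho)=-F-P,\qquad \dot\psi=F-\bar F+G,\qquad G=\cN\Gamma+\cN(\rho f)+\overline{u\cdot\na\psi},
\end{equation}
where $\Gamma=\pa_j\psi\na u_j-\dv u\,\na\psi-z\cdot\na u+\dv M$. By \eqref{helm}, for finite $s,p$ with $1/r=1/s+1/p<1$,
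\begin{equation}\label{Gam}
\|\Gamma\|_r\le C(s,p)\big(\|\na u\|_s\|\rho u\|_p+\|\na H\|_s\|H\|_p\big).
\end{equation}

In Lemmas \ref{l-mom}--\ref{l-path} we work on an interval $[0,T']\subset[0,T]$ on which $\rho\le R$, where $R\ge e^4$. We set
\[
K=R\ln R,\qquad \Pi=\sup_{[0,T']}\Big(1+\|P\|_4^2+\int\kappa(\rho)\Big).
\]
Clearly $\Pi\le CR^{2\gamma+L}$. When $h(R)$ is small, much more is true.

\begin{lemma}\label{l-mom}
If $h(R)\le(\ln R)^{1/4}$, then $\Pi\le\exp\big(C(\ln R)^{3/4}\big)$.
\end{lemma}
\begin{proof}
Write $h=h(R)$. Fix an integer $k$ with $p=k+1\ge4\gamma$, and let $1/r=1/2+1/p$. Let $\|\cdot\|_*$ be the norm of $L^k(\rho\,dx)$, and put $N=\|1+\rho\|_p^{p/k}\ge c$. H\"older's inequality gives
\begin{equation}\label{star}
\|\phi\|_*\le N^{1/p}\|\phi\|_p,\qquad \|\rho\|_2^2\le C\|\rho\|_*\le CN .
\end{equation}
Since $-\bar F=\bar P-\overline{\kappa\dv u}$, we have $-\bar F\le C_0(1+D\int\kappa)$ for some $C_0\ge1$. Define
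\[
s_0=C_0^{1/\gamma},\qquad \Theta=\big(\theta(\rho)+\psi-\theta(s_0)-1\big)_+,\qquad Z=\|\Theta\|_* .
\]

We first bound $N$ in terms of $Z$. By \eqref{helm} and Sobolev's inequality,
\[
\|\psi\|_p\le C\|\rho u\|_r\le C\|\sqrt\rho\|_p\|\sqrt\rho u\|_2\le CN^{k/(2p)} .
\]
Thus $\|\psi\|_*\le CN^{2/3}$, and \eqref{theta} gives $\|\kappa\|_*\le C(1+Z+N^{2/3})$. On the other hand, $N\le C+C\|\rho\|_*\le C+Ch\|\kappa\|_*$ and $\int\kappa\le C+\int\rho\kappa\le C+C\|\kappa\|_*$. Young's inequality yields
\begin{equation}\label{NZ}
N+\int\kappa\le Ch(Z+h^2).
\end{equation}

Next we estimate the growth of $Z$. Where $\Theta>0$, either $P\ge C_0$, or $\rho<s_0$ and $\psi>1$. So on that set \eqref{trans} implies
\[
\dot\Theta\le|G|+C_0\psi^2\mathbf 1_{\{\rho<s_0\}}+C_0D\int\kappa .
\]
By \eqref{helm} and \eqref{star},
\[
\|\psi^2\mathbf 1_{\{\rho<s_0\}}\|_*\le C\|\psi\|_{2k}^2\le C\|\rho\|_2^2\|u\|_{2k}^2\le CND .
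\]
Let $\delta=1/\ln R$, so that $\rho\le e\rho^{1-\delta}$. By \eqref{gn},
\[
\|\rho u\|_p\le e\|\rho\|_p^{1-\delta}\|u\|_{p/\delta}\le C\sqrt{\ln R}\,N^{k/p}D^{1/2}.
\]
Together with \eqref{Gam} for $s=2$, this gives
\[
\|G\|_p\le C\big(D^{1/2}\|\rho u\|_p+D+\|\rho\|_p\|f\|_2\big)\le C\sqrt{\ln R}\,N^{k/p}g,
\]
and hence $\|G\|_*\le C\sqrt{\ln R}\,Ng$. Since $(Z^k)'=k\int\rho\Theta^{k-1}\dot\Theta$, we conclude from \eqref{NZ} that
\[
(Z^k+h^{2k})'\le Ch\sqrt{\ln R}\;g\,(Z^k+h^{2k}).
\]
Now $Z(0)\le C$, $\int_0^Tg\,dt\le E_*$ and $h\sqrt{\ln R}\le(\ln R)^{3/4}$. The lemma follows from Gronwall's inequality, \eqref{NZ} and $\|P\|_4^2\le CN^{2\gamma}$.
\end{proof}

We now introduce the first order energy and its dissipation:
\[
Y_0=\int\Big(\frac{F^2}\kappa+\mu\omega^2+2M:\na u\Big)+C_1a(H),\qquad W^2=\|\sqrt\rho\,\dot u\|_2^2+\|\Delta H\|_2^2 .
\]
Since $\|H\|_2\le C$, we have $|\int M:\na u|\le C\|H\|_{H^1}\|\na u\|_2$. By \eqref{dc} and \eqref{wdc}, we can therefore fix $C_1$ so large that
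\[
cD-C(1+\|P\|_2^2)\le Y_0\le C(D+\|P\|_2^2).
\]
Next fix $C_2\ge2$ so large that every $\Lambda\ge C_2\Pi$ satisfies
\begin{equation}\label{Y0}
cD-\Lambda/2\le Y_0\le CD+\Lambda/2 .
\end{equation}
Finally fix $C_3$ such that $C_2\Pi\le\Lambda_R:=C_3R^{2\gamma+L}$. In the next three lemmas, $\Lambda$ is any constant in $[C_2\Pi,\Lambda_R]$, and
\[
Y=Y_0+\Lambda,\qquad \Xi=W+Y+R^{1/2}\|f\|_2 .
\]
Thus $1\le Y\le\Xi$ and $c(D+\Lambda)\le Y\le C(D+\Lambda)$.

\begin{lemma}\label{l-ell}
Let $p=\ln R$ and $V=|\na u|+P$. Then
\begin{gather}
\|H\|_{H^2}+\|H\|_\infty^2+\|\na M\|_2\le C\Xi,\qquad \|F\|_{H^1}+\|\omega\|_{H^1}\le CR^{1/2}\Xi,\label{e1}\\
\|V\|_4^2\le CR^LY^{1/2}\Xi,\qquad \|\na H\|_4^2\le CY^{1/2}\Xi,\label{e2}\\
\|F\|_p\le CK^{1/2}Y^{1/p}\Xi^{1-2/p},\qquad \int|F|V^2\le CK^{1/2}Y\Xi .\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
The bounds for $H$ and $M$ follow from \eqref{dc}, \eqref{gn} and $\|H\|_2\le C$. As $\na F$ and $\na^\perp\omega$ are orthogonal, \eqref{mom} bounds each of them by $CR^{1/2}\Xi$ in $L^2$. Since $\int F^2/\kappa\le CY$ and $\int\kappa\le CY$, we also have
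\[
|\bar F|\le CY,\qquad \|F\|_2\le CR^{L/2}Y^{1/2}.
\]
This proves \eqref{e1}. By \eqref{dc}, $\|V\|_4^2\le C(\|F\|_4^2+\|\omega\|_4^2+Y)$, so \eqref{gn} gives \eqref{e2}. Because $R^{1/p}=e$, the first bound in \eqref{e3} also follows from \eqref{gn}. For the second one,
\[
\int|F|V^2\le\|F\|_p\|V\|_2^{2-4/p}\|V\|_4^{4/p}\le C\|F\|_p\,Y^{1-1/p}\,\Xi^{2/p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-log}
Almost everywhere on $[0,T']$,
\begin{gather}
(\ln Y)'+c\frac{W^2}Y\le CK(g+\Lambda),\qquad |(\ln Y)'|\le C\frac{W^2}Y+CK(g+\Lambda),\label{log1}\\
\big(\ln\max\{Y_0,\Lambda\}\big)'\le CKg .\label{log2}
\end{gather}
\end{lemma}
\begin{proof}
Multiplying \eqref{mom} by $\dot u$, we get
\begin{equation}\label{test}
\|\sqrt\rho\,\dot u\|_2^2+\int\big(F\dv\dot u+\mu\omega\curl\dot u+M:\na\dot u\big)
=\int_{\pa\Om}\big(F-\tfrac12|H|^2\big)\dot u\cdot n+\int\rho f\cdot\dot u,
\end{equation}
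where $\dot u\cdot n=-u\cdot\na n\cdot u$ on $\pa\Om$. We use the relations
\[
\na\dot u=D_t\na u+O(|\na u|^2),\qquad \curl\dot u=\dot\omega+\omega\dv u,\qquad \dot H=\nu\Delta H+O(|H||\na u|),
\]
together with $\dv u=(F+P)/\kappa$, $\dot P=-\gamma P\dv u$ and $|\dot\kappa|\le L\kappa|\dv u|$. Since $(|F|+P)/\kappa\le CV$, they give
\begin{align*}
\int F\dv\dot u&=\frac12\frac d{dt}\int\frac{F^2}\kappa+O\Big(\int|F|V^2\Big),\\
\int\omega\curl\dot u&=\frac12\frac d{dt}\int\omega^2+\frac12\int\omega^2\dv u,\\
\int M:\na\dot u&=\frac d{dt}\int M:\na u+O\Big(\int|H||\Delta H||\na u|+\int|H|^2|\na u|^2\Big).
\end{align*}
Multiplying the induction equation by $-\Delta H$, we get
\begin{equation}\label{testH}
\frac12\frac d{dt}a(H)+\nu\|\Delta H\|_2^2=\int u\cdot\na H\cdot\Delta H+O\Big(\int|H||\Delta H||\na u|\Big).
\end{equation}
In the first integral on the right, write $\Delta H=\na\dv H+\na^\perp\curl H$ and integrate by parts. No boundary term arises: on $\pa\Om$ we have $u\cdot\na H=0$ in case (D), and $\dv H=\curl H=0$ in case (P). The terms with second derivatives add up to $-\frac12\int u\cdot\na((\dv H)^2+(\curl H)^2)$. So this integral is $O(\int|\na u||\na H|^2)$.

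By Lemma \ref{l-ell}, \eqref{gn} and the trace theorem,
\begin{gather*}
\int\big(\omega^2|\dv u|+|H|^2|\na u|^2+|\na u||\na H|^2\big)+\int_{\pa\Om}(|F|+|H|^2)|u|^2\le CR^{1/2}Y\Xi,\\
\int|H||\Delta H||\na u|\le CY^{1/2}\Xi^{3/2}.
\end{gather*}
Add $C_1$ times \eqref{testH} to \eqref{test}, and use \eqref{e3}. For every $\varepsilon>0$ we obtain
\begin{align*}
\Big|\tfrac12Y'+\|\sqrt\rho\,\dot u\|_2^2+C_1\nu\|\Delta H\|_2^2\Big|
&\le CK^{1/2}Y\Xi+CY^{1/2}\Xi^{3/2}+R^{1/2}\|f\|_2W\\
&\le\varepsilon W^2+C(\varepsilon)K\big(Y^2+\|f\|_2^2\big).
\end{align*}
Since $Y+\|f\|_2^2/Y\le C(g+\Lambda)$, this proves \eqref{log1}. At times when $Y_0>\Lambda$, \eqref{Y0} gives $\Lambda\le CD\le Cg$, and also $Y\le2Y_0$. There $Y_0'\le CKgY_0$, and \eqref{log2} follows.
\end{proof}

We come to the main step. Since $u\in L^1(0,T;W^{1,\infty})$ is tangential, each point of $\overline\Om\times[0,T]$ lies on a unique particle path $X'(t)=u(X(t),t)$ in $\overline\Om$.

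\begin{lemma}\label{l-path}
For every particle path $X$ there is an absolutely continuous function $\chi$ on $[0,T']$, with $|\chi|\le C$, such that
\begin{equation}\label{path}
\frac d{dt}\Big(\theta(\rho(X,t))+\chi+C_4\ln Y\Big)+\rho(X,t)^\gamma\le C_5K(g+\Lambda).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: choice of the scale.} Integrating \eqref{log2}, and using $Y_0(0)\le C$ and $\Lambda\le\Lambda_R$, we find $\ln Y\le CR^2$. Let $s=12+\ln Y$ and $\vartheta=\frac{5s}{6(s-2)}\le1$. Then $Y^{\vartheta/2}\le eY^{5/12}$. By interpolation and \eqref{gn},
\[
\|\rho u\|_{12}\le\|\rho u\|_2^{1-\vartheta}\|\rho u\|_s^{\vartheta}\le CR\sqrt s\,Y^{\vartheta/2}\le CR^2Y^{5/12}.
\]
Also $\|H\|_{12}\le CY^{5/12}$. We choose
\[
\ell(t)=R^{-m}Y(t)^{-1/2},\qquad m=3L+6 .
\]
Then \eqref{e2} and $Y\le\Xi$ give
\begin{equation}\label{scale}
\ell^{5/6}\|\rho u\|_{12}\le C,\qquad
\ell^{1/3}\big(\|\na u\|_4\|\rho u\|_{12}+\|\na H\|_4\|H\|_{12}\big)\le CY^{1/2}\Xi^{1/2}\le C\Xi .
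\end{equation}

\emph{Step 2: an identity.} Fix a smooth function $0\le\eta\le1$, supported in the unit disc and equal to $1$ on $\{|y|\le1/2\}$. Put
\[
\varphi(y,t)=\eta\Big(\frac{y-X(t)}{\ell(t)}\Big),\qquad
\langle\phi\rangle=\frac{\int\varphi\phi}{\int\varphi},\qquad \chi(t)=\psi(X(t),t)-\langle\psi\rangle .
\]
The integrals are over $\Om$, and $\int\varphi\ge c\ell^2$ by the cone property. We have $\psi\in C([0,T];W^{2,q})$ and $\psi_t\in L^2(0,T;W^{1,q})$, so $\chi$ is absolutely continuous. The transport theorem gives
\[
\langle\psi\rangle'=\langle\dot\psi\rangle+\mathcal R,\qquad
\mathcal R=\frac1{\int\varphi}\int(\psi-\langle\psi\rangle)(\dot\varphi+\varphi\dv u).
\]
When we combine this with \eqref{trans}, the point value $F(X,t)$ cancels:
\begin{equation}\label{id}
\frac d{dt}\big(\theta(\rho(X,t))+\chi\big)+\rho(X,t)^\gamma=-\langle F\rangle+G(X,t)-\langle G\rangle-\mathcal R .
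\end{equation}

\emph{Step 3: estimates.} With $p=\ln R$, H\"older's inequality and \eqref{e3} yield
\[
|\langle F\rangle|\le C\ell^{-2/p}\|F\|_p\le Ce^{2m}K^{1/2}Y^{2/p}\Xi^{1-2/p}\le CK^{1/2}\Xi .
\]
By \eqref{mor}, \eqref{helm}, \eqref{Gam} and \eqref{scale},
\[
|G(X,t)-\langle G\rangle|\le C\ell^{1/3}\|\Gamma\|_3+C\|\rho f\|_q\le C\Xi+CR\|f\|_q .
\]
On the support of $\varphi$ we likewise have $|\psi-\langle\psi\rangle|\le C\ell^{5/6}\|\rho u\|_{12}$. In particular $|\chi|\le C$. There, too,
\[
|\dot\varphi|\le C\frac{|u(y,t)-u(X,t)|+|\ell'|}\ell\le C\ell^{-1/2}\|\na u\|_4+C|(\ln Y)'| .
\]
Since $\langle|\dv u|\rangle\le C\ell^{-1/2}\|\na u\|_4$, it follows from \eqref{scale} that $|\mathcal R|\le C\Xi+C|(\ln Y)'|$.

Finally, $K^{1/2}\Xi\le W^2/Y+CK(g+\Lambda)$. By the second inequality in \eqref{log1}, the right side of \eqref{id} is therefore at most $CW^2/Y+CK(g+\Lambda)$. Adding a large multiple of the first inequality in \eqref{log1} gives \eqref{path}.
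\end{proof}

We can now bound the density.

\begin{proposition}\label{p-den}
Under \eqref{lam} and \eqref{Estar}, there is a constant $C_*$, with the dependence stated after \eqref{Estar}, such that
\[
\Phi\Big(\max\Big\{2,\ \sup_{0\le t\le T}\|\rho(t)\|_\infty\Big\}\Big)\le C_* .
\]
\end{proposition}
\begin{proof}
Let $j_0$ be the least integer with $2^{j_0}>\max\{e^4,E_*\}$, and let $j_*$ be the largest integer with $2^{j_*}\le\sup_t\|\rho(t)\|_\infty$. Since $h\ge1$, we may assume $j_*>j_0$. For $j_0\le j\le j_*$, let $t_j$ be the first time at which $\|\rho\|_\infty=2^j$. Put $t_{j_0-1}=0$ and
\[
g_j=\int_{t_{j-1}}^{t_j}g\,dt,\qquad\text{so that}\quad\sum_jg_j\le E_* .
\]
Apply \eqref{log2} on each $[t_{j-1},t_j]$, with $T'=t_j$, $R=2^j$ and $\Lambda=\Lambda_R$. As $\Lambda_{2R}=2^{2\gamma+L}\Lambda_R$, induction on $k$ gives
\begin{equation}\label{iter}
\ln\max\{Y_0(t),\Lambda_{2^k}\}\le Ck+C\sum_{j=j_0}^kj2^jg_j,\qquad t_{k-1}\le t\le t_k .
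\end{equation}

Call $k\in(j_0,j_*]$ \emph{good} if $h(2^k)\le(k\ln2)^{1/4}$. For a good $k$, take $T'=t_k$, $R=2^k$ and $\Lambda=C_2\Pi$. Since $\gamma>1$, Lemma \ref{l-mom} provides a constant $k_1$ such that
\begin{equation}\label{damp}
C_5K\Lambda\le(R/2)^\gamma\qquad\text{if }k\ge k_1 .
\end{equation}
Suppose $k\ge k_1$. Choose a path $X$ with $\rho(X(t_k),t_k)=R$, and let $\tau$ be the last time before $t_k$ at which the density on this path equals $R/2$. Then $\tau\ge t_{k-1}$. By \eqref{damp}, the pressure absorbs the term $C_5K\Lambda$ in \eqref{path} on $[\tau,t_k]$. Integrating over this interval, and using \eqref{theta}, \eqref{iter} and $Y\ge1$, we find
\[
\frac{cR}{h(R)}\le\theta(R)-\theta(R/2)\le C+C_4\ln Y(\tau)+C_5Kg_k\le Ck+Ck\sum_{j=j_0}^k2^jg_j .
\]
If $k$ is not good, then $1/(kh(2^k))\le Ck^{-5/4}$. Hence, for every $k$ with $\max\{j_0,k_1\}<k\le j_*$,
\[
\frac1{k\,h(2^k)}\le Ck^{-5/4}+C\sum_{j=j_0}^k2^{j-k}g_j .
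\]
The sum of the right sides over $k$ is at most $C$. Since $h\ge1$ is nondecreasing,
\[
\Phi(2^{j_*+1})\le\sum_{k=1}^{j_*}\frac1{k\,h(2^k)}\le C .\qedhere
\]
\end{proof}

\section{A priori estimates (II): lower and higher order ones}\label{s4}

In this section $f=0$, and $(\rho,u,H)$ is a regular solution on $[0,T]$ with $\rho\le R$, where $R\ge e^4$. We fix $\alpha\in(0,1]$ such that $s\mapsto\lambda(s^{1/\alpha})$ belongs to $C^1[0,\infty)$, and put $\sigma=\rho^\alpha$. Thus $\alpha=1$ for Theorem \ref{th1} and $\alpha=\beta$ for Theorem \ref{th2}. In both cases $\rho$, $P$ and $\kappa$ are $C^1$ functions of $\sigma$.

Constants may now depend also on $R,\lambda,\alpha,q$ and on upper bounds for $T$ and $\|\rho_0^\alpha\|_{W^{1,q}}$. They do not depend on $\inf\rho_0$ or on $\|(u_0,H_0)\|_{H^2}$. The arguments follow \cite{Hoff,HL1,CHS,FJLL1}.

\begin{lemma}\label{l-low}
We have
\begin{gather}
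\sup_{[0,T]}\|(u,H)\|_{H^1}+\int_0^TW^2dt\le C,\label{low1}\\
\|F\|_{H^1}+\|\omega\|_{H^1}+\|H\|_{H^2}+\|\na M\|_2+\|\na u\|_4^2+\|\na H\|_4^2\le C(1+W).\label{low2}
\end{gather}
\end{lemma}
\begin{proof}
Integrate \eqref{log1} with $\Lambda=\Lambda_R$, and then use \eqref{e1} and \eqref{e2}.
\end{proof}

\begin{lemma}\label{l-acc}
We have
\[
\sup_{[0,T]}tW^2+\int_0^Tt\big(\|\dot u\|_{H^1}^2+\|H_t\|_{H^1}^2\big)dt\le C .
\]
\end{lemma}
\begin{proof}
Extend $n$ to a $C^{1,1}$ field on $\overline\Om$, and set
\[
\zeta=(u\cdot\na n\cdot u)n,\qquad w=\dot u+\zeta,\qquad A=1+\|\sqrt\rho\,w\|_2^2+\|H_t\|_2^2 .
\]
The field $w$ is tangential. By Lemma \ref{l-low}, $\|\zeta\|_{H^1}+\|H_t-\nu\Delta H\|_2\le C(1+W)^{1/2}$. So $A$ is comparable to $1+W^2$.

Let $S=FI+\mu\omega J+M$, where $J$ is the rotation by $\pi/2$. Then $\rho\dot u=\dv S$, and $\int\rho\dot u\cdot\phi=-\int S:\na\phi$ for every tangential $\phi\in H^1$. Differentiate this identity in time, add $\int\pa_k(u_k\rho\dot u)\cdot\phi$, and integrate by parts. This gives
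\begin{equation}\label{acc}
\langle\rho D_t\dot u,\phi\rangle+\int\dot S:\na\phi
=\int\big(\dv u\,\pa_jS_{ij}-\pa_ju_k\,\pa_kS_{ij}\big)\phi_i-\int_{\pa\Om}(u\cdot\na n\cdot H)(H\cdot\phi),
\end{equation}
where the bracket is the duality pairing on tangential $H^1$ fields. The last term is $\int_{\pa\Om}(u\cdot\na S)n\cdot\phi$, simplified by the boundary conditions.

We take $\phi=w$. By Lemma \ref{l-low}, the right side of \eqref{acc} is then at most $C(1+W)^{3/2}\|w\|_{H^1}$. Since $\dot F=\kappa\dv\dot u+O(1+|\na u|^2)$ and $|\dot\zeta|\le C(|u||\dot u|+|u|^3)$, we also have
\begin{gather*}
\|\dot F-\kappa\dv w\|_2+\|\dot\omega-\curl w\|_2+\|\dot M\|_2\le C(1+W+\|H_t\|_4),\\
\Big|\int\rho\dot\zeta\cdot w\Big|\le C(1+W)\|w\|_{H^1}.
\end{gather*}
Therefore
\begin{equation}\label{w}
\frac d{dt}\|\sqrt\rho\,w\|_2^2+2\mu\,a(w)\le C\big((1+W)^{3/2}+\|H_t\|_4\big)\|w\|_{H^1}.
\end{equation}

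Next, write $\mathcal B(v,H)=H\cdot\na v-v\cdot\na H-H\dv v$, and let $v=u_t-w$. This field is tangential, and $\|v\|_3\le C(1+W)^{1/2}$. Differentiating the induction equation in time and testing it with $H_t$, we get
\begin{align}
\frac12\frac d{dt}\|H_t\|_2^2+\nu a(H_t)&=\int\big(\mathcal B(u,H_t)+\mathcal B(w,H)+\mathcal B(v,H)\big)\cdot H_t\notag\\
&\le C\|H_t\|_4^2+C\|w\|_{H^1}\|H_t\|_4+C\|v\|_3\|H_t\|_{H^1}.\label{Ht}
\end{align}
In the third term we moved the derivatives off $v$, using $v\cdot n=H\cdot n=0$ on $\pa\Om$. Add \eqref{w} and twice \eqref{Ht}, and use \eqref{dc}, \eqref{wdc} and $\|H_t\|_4^2\le C\|H_t\|_2\|H_t\|_{H^1}$. This yields
\[
A'+c\big(\|w\|_{H^1}^2+\|H_t\|_{H^1}^2\big)\le C(1+W)A .
\]
We conclude by multiplying by $t$ and applying Gronwall's inequality with \eqref{low1}.
\end{proof}

\begin{lemma}\label{l-high}
All the norms in \eqref{class} are bounded by $C$. Moreover,
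\[
\sup_{[0,T]}\big(\|\sigma\|_{W^{1,q}}+\|\sigma_t\|_2\big)+\int_0^T\|(\rho u)_t\|_2^2\,dt\le C,\qquad \inf\rho\ge c\inf\rho_0 .
\]
\end{lemma}
\begin{proof}
Put $\Psi=1+W+\|F\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}+\|H_t\|_q$, and fix $\vartheta\in(\frac2{q+1},\frac2q)$. By \eqref{mom}, \eqref{helm} and interpolation,
\[
\Psi\le C(1+W)+C(1+W)^\vartheta\big(\|\dot u\|_{H^1}+\|H_t\|_{H^1}\big)^{1-\vartheta}.
\]
So $t^{(1-\vartheta)/2}\Psi$ is bounded in $L^2(0,T)$, by Lemmas \ref{l-low} and \ref{l-acc}. As $(1-\vartheta)\frac{q+1}{q-1}<1$, H\"older's inequality gives
\begin{equation}\label{Psi}
\int_0^T\big(\Psi^{1+1/q}+t\Psi^2\big)dt\le C .
\end{equation}

Let $y=e+\|\na\sigma\|_q$. From $\dv u=(F+P)/\kappa$ we get
\[
\|\dv u\|_\infty\le C\Psi,\qquad \|\na\dv u\|_q\le C\Psi y,\qquad \|\na\dv u\|_2\le C(1+W)y .
\]
The first of these bounds gives the lower bound for $\rho$. By Lemma \ref{l-bkm}, $\|\na u\|_\infty\le C\Psi\ln y$. Differentiating $\dot\sigma=-\alpha\sigma\dv u$ in space, we obtain
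\[
y'\le C\|\na u\|_\infty\,y+C\|\na\dv u\|_q\le C\Psi y\ln y .
\]
Hence $y\le C$. Now \eqref{dc} and the equations give
\begin{gather*}
\|(u,H)\|_{W^{2,q}}\le C\Psi,\qquad \|u_t\|_{H^1}\le\|\dot u\|_{H^1}+C\Psi,\qquad \|\sigma_t\|_2\le C,\\
\|(u,H)\|_{H^2}+\|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2+\|H_t\|_2\le C(1+W).
\end{gather*}
The remaining assertions follow from \eqref{low1}, \eqref{Psi} and Lemma \ref{l-acc}.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th3}}\label{s5}

\begin{proof}[Proof of Theorem \ref{th1}]
For $\lambda=\rho^\beta$ with $\beta\ge1$ the function $h$ is bounded, and for $\lambda=\rho/\ln\ln(e^e+\rho)$ we have $h(s)\le\ln\ln(e^e+s)$. So \eqref{osg} holds in both cases. We keep the exponent $\alpha$ of Section \ref{s4} in the argument, since it will be used again for Theorem \ref{th2}.

\emph{Existence.} For $0<\delta<1$ put $\rho_0^\delta=(\rho_0^\alpha+\delta)^{1/\alpha}$. Let $(u_0^\delta,H_0^\delta)\in H^2$ solve $(1-\delta\Delta)(u_0^\delta,H_0^\delta)=(u_0,H_0)$ with the boundary conditions in \eqref{ic} and \eqref{bc}. These are resolvents of the operators defined by the form $a$, and the data lie in the form domains. Hence $(u_0^\delta,H_0^\delta)\to(u_0,H_0)$ in $H^1$. In case (P), testing with $\na\dv H_0^\delta$ shows that $\dv H_0^\delta=0$.

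Lemma \ref{l-loc} gives a regular solution on a maximal interval $[0,T_\delta)$. Fix $T<\infty$. By Lemma \ref{l-en}, Proposition \ref{p-den} and \eqref{osg}, the density is bounded on $[0,\min\{T,T_\delta\})$ by a constant independent of $\delta$. If $\Om$ is simply connected, this constant is also independent of $T$. Lemma \ref{l-high} then bounds $1/\inf\rho^\delta$, $\|\rho^\delta\|_{W^{1,q}}$ and $\sqrt t\,\|(u^\delta,H^\delta)\|_{H^2}$ on the same interval. So $T_\delta>T$ by Lemma \ref{l-loc}, and thus $T_\delta=\infty$.

The upper bounds of Lemma \ref{l-high} are uniform in $\delta$. By the Aubin--Lions lemma, along a subsequence $\sigma^\delta$ converges uniformly on $\overline\Om\times[0,T]$ and $(u^\delta,H^\delta)$ converges in $C([\tau,T];H^1)$, for all $0<\tau<T<\infty$. The limit solves \eqref{mhd} and inherits the bounds, the boundary conditions and, in case (P), the constraint. The bounds for $(\rho u)_t$ and $H_t$ in $L^2(0,T;L^2)$ show that it attains the initial data. Together with $H\in L^2(0,T;H^2)$, they give the continuity of $\rho u$ and $H$ stated in \eqref{class}. Finally, $\sigma\in C([0,T];W^{1,q})$ by linear transport theory, since $u\in L^1(0,T;W^{2,q})$.

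\emph{Uniqueness.} We use a time-weighted argument in the spirit of \cite{Ge}. Let $(\rho_i,u_i,H_i)$, $i=1,2$, be strong solutions with the same data. Put $\Sigma=\rho_1^\alpha-\rho_2^\alpha$, $U=u_1-u_2$, $B=H_1-H_2$ and $I(t)=\int_0^t\|U\|_{H^1}^2ds$. We have
\[
\Sigma_t+u_1\cdot\na\Sigma+\alpha\Sigma\dv u_1=-U\cdot\na\rho_2^\alpha-\alpha\rho_2^\alpha\dv U .
\]
Since $\na u_1\in L^1(0,T;L^\infty)$, it follows that $\|\Sigma(t)\|_2^2\le CtI(t)$. The other differences satisfy
\begin{align*}
\rho_1(U_t+u_1\cdot\na U)-\na(\kappa_1\dv U)-\mu\na^\perp\curl U
&=-(\rho_1-\rho_2)\dot u_2-\rho_1U\cdot\na u_2+\dv(M_1-M_2)\\
&\quad+\na\big((\kappa_1-\kappa_2)\dv u_2-P_1+P_2\big),\\
B_t-\nu\Delta B&=\mathcal B(u_1,B)+\mathcal B(U,H_2),
\end{align*}
where $\dot u_2=\pa_tu_2+u_2\cdot\na u_2$. The differences of $\rho$, $\kappa$ and $P$ are $O(|\Sigma|)$. Testing with $U$ and $B$ and using \eqref{wdc}, we find that $\mathcal E=\|\sqrt{\rho_1}U\|_2^2+\|B\|_2^2$ satisfies
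\begin{align*}
\mathcal E'+cI'\le{}& C\Big(1+\sum_{i=1}^2\big(\|\na u_i\|_\infty+\|H_i\|_{H^2}^2\big)\Big)\mathcal E
+Ct\big(1+\|\dot u_2\|_4^2+\|\na u_2\|_\infty^2\big)I .
\end{align*}
Both coefficients are integrable on $(0,T)$ by \eqref{class}. As $t\to0$, the field $\rho_1U=\rho_1u_1-\rho_2u_2-(\rho_1-\rho_2)u_2$ tends to $0$ in $L^2$ while $U$ stays bounded there, so $\mathcal E\to0$. Gronwall's inequality gives $\mathcal E=I=0$, and the solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $0<\beta<1$, the law $\lambda=\rho^\beta$ satisfies \eqref{lam} with $L=1$, and $h(s)\le s^{1-\beta}$ for $s\ge1$. Consider regular solutions whose data have size at most $N_0+1$. By Lemma \ref{l-en}, the constant $C_*$ of Proposition \ref{p-den} for these solutions is independent of $\beta$ and $T$. By monotone convergence we can choose $\beta_0\in(0,1)$, and then $R_*<\infty$, such that
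\[
\int_2^{R_*}\frac{ds}{s^{2-\beta_0}\ln s}>C_* .
\]
For $\beta_0\le\beta<1$ we then have $\Phi(R_*)>C_*$, so all these solutions satisfy $\rho\le R_*$. The preceding proof now applies with $\alpha=\beta$ and $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Part (i) is Proposition \ref{p-den}, applied on $[0,T]$ for each $T<T^*$.

For (ii), we may assume that $\Om$ contains the disc $\{|x|\le\ell_0\}$. Put $b=2/(\gamma+1-\beta)$. Since $\beta<1$, we have $b<b\gamma<2$. Choose a smooth positive radial function $\varrho$ on $\mathbb R^2$, constant near the origin, with
\[
\varrho(y)=|y|^{-b}\quad\text{for }|y|\ge1,\qquad \int_0^1\varrho(s)s\,ds=\frac1{2-b}.
\]
Define
\[
U(y)=y-\frac{(2-b)\,y}{|y|^2\varrho(y)}\int_0^{|y|}\varrho(s)s\,ds .
\]
This field is smooth and curl free. It equals $by/2$ near $0$, vanishes for $|y|\ge1$, and satisfies $\dv(\varrho U)=b\varrho+y\cdot\na\varrho$. For $0\le t<1$ set
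\[
\tau=1-t,\qquad R=\tau^{-1/(\gamma-\beta)},\qquad \ell=\ell_0R^{-1/b},\qquad\text{so that}\quad \ell^2=\ell_0^2\tau/R,
\]
and
\[
\rho=\ell^{-b}\varrho(x/\ell),\qquad u=\ell'\,U(x/\ell),\qquad H=0,\qquad f=\dot u+\rho^{-1}\na(P-\kappa\dv u).
\]
The identity for $\dv(\varrho U)$ gives the continuity equation, and the momentum equation holds by the choice of $f$. Since $u=0$ near $\pa\Om$, this is a smooth regular solution on $[0,1)$, and $\rho(0,t)\to\infty$ as $t\to1$.

It remains to estimate $\cQ(1)$. On $\{|x|\le\ell\}$ we have $\rho\simeq R$, $|\na\rho|\le CR/\ell$, $|\na^ku|\le C\ell^{1-k}/\tau$ for $k\le2$, and $|\dot u|\le C\ell/\tau^2$. Hence, on this disc,
\[
|f|\le C\Big(\frac\ell{\tau^2}+\frac{R^{\gamma-1}}\ell+\frac{R^{\beta-1}}{\ell\tau}\Big)\le C\frac{R^{\gamma-1}}\ell .
\]
Outside it, $\rho=|x|^{-b}$, $u=0$ and $|f|=b\gamma|x|^{-1-b(\gamma-1)}$. Therefore, for $q\ge2$,
\[
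\|f\|_q\le CR^{\gamma-1}\ell^{2/q-1},\qquad D\simeq\frac{R^\beta\ell^2}{\tau^2}\simeq R^{\gamma-1},\qquad
E\le C\frac{R\ell^4}{\tau^2}+C\int|x|^{-b\gamma}\le C .
\]
In particular $g\le CR^{\gamma-1}\ell^{2/q-1}$. Now $R^{\gamma-1}=\tau^{-\varsigma}$ with $\varsigma=\frac{\gamma-1}{\gamma-\beta}<1$, and $\ell/\ell_0$ is a fixed positive power of $\tau$. So $g\in L^1(0,1)$ when $q>2$ is close enough to $2$. If $\gamma<2-\beta$, then $\varsigma<1/2$, and $\|f\|_q^q$ is also integrable for $q$ close to $2$.
\end{proof}

\end{document}
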